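\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathsf{A}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Dia}{\mathsf{Dia}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lj}{\mathbb{L}j_{\sharp}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rce}{rce}

\title{\Large\textsc{The stress-energy tensor and the local-to-global principle in Algebraic Quantum Field Theory}}
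\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a locally covariant quantum field theory which contains its own stress-energy tensor satisfies the homotopical local-to-global principle for arbitrarily fine covers. We also prove that its derived Fredenhagen extension obeys the time-slice axiom on every globally hyperbolic spacetime. The result holds in all dimensions $m\geq2$ and for theories valued in unbounded complexes. Its hypotheses concern only the cohomology on topologically trivial spacetimes, and they hold for all conformal nets. Without a stress-energy tensor the extension can violate the time-slice axiom, which answers a question of Carmona. Our main tool is a method for moving relations among observables, and all their higher syzygies, into a small region by inner automorphisms.
\end{abstract}

\tableofcontents

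\section{Introduction}

A quantum field theory is expected to be decided in arbitrarily small regions of spacetime. The axioms of Algebraic Quantum Field Theory (AQFT) \cite{BFV} do not say so. They ask that spacelike separated observables commute (\emph{causality}) and that every observable can be measured near any Cauchy surface (the \emph{time-slice axiom}). They leave room for observables, and for relations among observables, that no small region detects.

Fredenhagen's universal algebra \cite{Fred} builds global observables out of local ones. Benini, Schenkel and Woike recast it as an operadic left Kan extension $j_\sharp$ from topologically trivial spacetimes to all spacetimes \cite{BSWop}, and derived it in order to treat gauge theories \cite{BSWho,BS}. A theory satisfies the \emph{local-to-global principle} if it is the derived extension of its own restriction. A finer requirement, \emph{descent}, asks for the same reconstruction from the regions subordinate to any open cover; its underived form is studied in \cite{BGS}.

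Carmona \cite{Car} constructed model structures for the homotopy time-slice axiom and for the local-to-global principle, and examined how they interact. For locally covariant theories he left a question open \cite[\S5.2]{Car}. Is a theory obeying both axioms the same thing as a theory on topologically trivial spacetimes which obeys the time-slice axiom there? In other words, does $\Lj$ respect the dynamics? A more basic problem lies behind this one. Local-to-global properties have been checked for particular models, such as free fields \cite{DL,BGS}, and one would like to know a physical reason for them to hold.

We show that the stress-energy tensor is such a reason. In a theory with the time-slice axiom, a compactly supported perturbation of the metric induces an automorphism, the \emph{relative Cauchy evolution}, whose derivative is the commutator with the stress-energy tensor \cite{BFV}. We say that the theory \emph{has a stress-energy tensor} if this automorphism is implemented by invertible observables localized near the perturbation. Similar exponentiated formulations appear in \cite{BDFR,Str}.

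Let us state the main results. A \emph{diamond} is a spacetime with Cauchy surface $\R^{m-1}$, and $j\colon\Dia\hookrightarrow\Loc$ is the inclusion of diamonds into all globally hyperbolic spacetimes of dimension $m\geq2$.

\begin{mainthm}\label{A}
Let $\A$ be an AQFT on $\Dia$, valued in complexes, which satisfies the homotopy time-slice axiom. Assume that its cohomology is isotonic, is additive and has a stress-energy tensor (Hypothesis \ref{hyp}). Then:
\begin{itemize}
\item $\Lj\A$ satisfies the homotopy time-slice axiom for all Cauchy morphisms in $\Loc$;
\item $\Lj\A$ satisfies descent for every open cover of every spacetime (Definition \ref{descent}).
\end{itemize}
Thus, under Hypothesis \ref{hyp}, restriction to diamonds is an equivalence from the homotopy category of theories on $\Loc$ obeying both axioms to that of theories on $\Dia$ obeying the homotopy time-slice axiom.
\end{mainthm}

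Additivity here means only that each observable has compact support. Generation by small regions is part of the conclusion. For a theory valued in ordinary algebras, Theorem \ref{A} says three things. The algebra of a diamond is presented by those of arbitrarily small subdiamonds, subject only to the inclusions and to causality. This presentation has no derived corrections. Finally, the underived universal algebra $j_\sharp\A$ obeys the strict time-slice axiom.

No filtration, perturbative expansion or finiteness condition is involved. The theorem covers von Neumann nets with Haag duality and implementable relative Cauchy evolution, all conformal nets, scalar fields and their orbifolds in every dimension, and topological gauge theories (Examples \ref{ex1}--\ref{ex4}).

The stress-energy tensor cannot be omitted, and the general answer to Carmona's question is negative.

\begin{mainthm}\label{B}
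For every $m\geq2$ there is an isotonic and additive AQFT on $\Dia$, obeying the strict time-slice axiom, which is not the restriction of any theory on $\Loc$ obeying both the homotopy time-slice axiom and the local-to-global principle. The same holds with $\Dia$ replaced by the category of spacetimes diffeomorphic to $\R^m$.
\end{mainthm}

The method also applies to AQFTs on oriented $n$-manifolds, where disjointness takes the place of causal disjointness. A \emph{disc} is a manifold diffeomorphic to $\R^n$, with $n\geq1$.

\begin{mainthm}\label{C}
Let $\A$ be an AQFT on oriented discs whose cohomology $\HH$ is isotonic and additive. For discs $B\subseteq D$, assume that the time-one flow of any vector field compactly supported in $B$ acts on each finite subset of $\HH(D)$ as conjugation by a unit of $\HH^0(B)$. Then the derived extension of $\A$ satisfies descent for every open cover of every oriented $n$-manifold.
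\end{mainthm}

The closest earlier results concern conformal nets on intervals. Bartels, Douglas and Henriques \cite[Lemma 1.9]{BDH} extend compatible representations of small intervals by conjugating with locally implemented diffeomorphisms. Henriques \cite{Hen} uses this to prove an underived cosheaf property, in von Neumann algebras, for nets of finite index. We owe the conjugation idea to these papers. Fragmenting and compressing diffeomorphisms to obtain homological statements goes back to Mather and Thurston \cite{Thu}, and descent for locally constant factorization algebras is well known \cite{AF,Mat}. What is new here is the control of all higher syzygies, the replacement of diffeomorphisms by Lorentzian dynamics, and the time-slice axiom for the extension.

Our results have limits. Algebras of polynomials in the fields usually lack an exponentiated stress-energy tensor, and are then not covered. Our descent is a property of algebras, and differs from the Weiss cosheaf property of the underlying complexes. We do not compute $\Lj\A$ on spacetimes of non-trivial topology.

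\paragraph{Outline:} Section \ref{s2} contains the definitions, the examples and a reduction to cohomology. Section \ref{s3} develops cell resolutions and sets up an induction on connectivity. The two halves of the inductive step occupy Section \ref{s4}, on the time-slice axiom, and Section \ref{s5}, on descent. Section \ref{s6} gives the counterexample.

\section{Algebraic quantum field theories}\label{s2}

\subsection{Definitions and examples}

Fix a field $\Bbbk$ of characteristic $0$. The objects of $\Loc$, called \emph{spacetimes}, are oriented and time-oriented globally hyperbolic Lorentzian $m$-manifolds. Its morphisms are the isometric open embeddings that preserve both orientations and have causally convex image. An \emph{AQFT} on a full subcategory is a functor to unital dg-algebras for which causally disjoint embeddings have graded-commuting images. It satisfies the \emph{homotopy time-slice axiom} if it sends Cauchy morphisms to quasi-isomorphisms.

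\paragraph{Lorentzian conventions.} We use standard causality theory \cite[Chapter 14]{ON}. A \emph{region} is a causally convex open subset. Cauchy surfaces are always smooth and spacelike, so each inextendible causal curve meets them exactly once. A region $M\subseteq N$ is \emph{Cauchy} precisely when every inextendible causal curve of $N$ meets it. In that case every Cauchy surface of $M$ is one of $N$. A smooth function is \emph{temporal} if its differential is positive on future causal vectors.

By \cite{BeSa1,BeSa2}, every spacetime $N$ has a Cauchy surface, and every Cauchy surface $\Sigma$ is the level $t=0$ of a splitting
\begin{equation}\label{split}
N=\R\times\Sigma,\qquad g=-\beta\,dt^2+g_t,
\end{equation}
all of whose levels are Cauchy surfaces. For compact $K$, the sets $J^\pm(K)$ are closed and the sets $J^\pm(K)\cap J^\mp(\Sigma)$ are compact. We write $J=J^+\cup J^-$ and $I=I^+\cup I^-$.

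The \emph{shadow} of a set $S$ is $J(S)\cap\Sigma$. For open $U\subseteq\Sigma$, the points with shadow in $U$ form a region $\D(U)$, the Cauchy development. Every region between $U$ and $\D(U)$ has $U$ as a Cauchy surface. Disjoint open subsets of $\Sigma$ have causally disjoint developments.

\paragraph{Relative Cauchy evolution.} Let $\A$ be an AQFT on $\Dia$ with the homotopy time-slice axiom, and let $\HH$ be its cohomology. This is an AQFT of graded algebras which inverts Cauchy morphisms. Let $h$ be a compactly supported perturbation of the metric of a diamond $D$, such that the perturbed manifold $D[h]$ is globally hyperbolic. Choose regions $D^-$ before and $D^+$ after $\supp h$ which are Cauchy for both metrics. The composite
\[
\rce[h]\colon\ \HH(D)\cong\HH(D^-)\cong\HH(D[h])\cong\HH(D^+)\cong\HH(D)
\]
does not depend on these choices, and fixes the observables of diamonds causally disjoint from $\supp h$ \cite{BFV,FV}.

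\begin{hyp}\label{hyp}
The cohomology $\HH$ has the following properties.
\begin{itemize}
\item \emph{Isotony:} every morphism of diamonds induces an injective map.
\item \emph{Additivity:} every element of $\HH(D)$ comes from a relatively compact subdiamond.
\item \emph{Stress-energy tensor:} if $\supp h$ lies in a diamond $O\subseteq D$ and $a_1,\dots,a_r\in\HH(D)$, there is an invertible $u\in\HH^0(O)$ with $\rce[h](a_i)=ua_iu^{-1}$ for all $i$.
\end{itemize}
\end{hyp}

The unit $u$ may depend on the $a_i$, and no coherence is required of it. Isotony is imposed on diamonds only, so its familiar failure for gauge theories on other topologies plays no role. In the first three examples $\Bbbk=\mathbb C$ and the differential is zero.

\begin{ex}[Haag duality]\label{ex1}
Let $\A$ be isotonic and additive, and let each $\A(D)$ act faithfully on a Hilbert space in which relative Cauchy evolution is unitarily implemented. Assume Haag duality in the following form: if $K$ is compact in a diamond $O\subseteq D$, then a bounded operator commuting with all observables causally disjoint from $K$ lies in $\A(O)$. The implementer of $\rce[h]$ is such an operator for $K=\supp h$, so Hypothesis \ref{hyp} holds.
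\end{ex}

\begin{ex}[Conformal nets]\label{ex2}
Let $\mathcal A$ be any diffeomorphism covariant net of von Neumann algebras on the circle. The action of a diffeomorphism on $\mathcal A(J)$ depends only on its restriction to $J$. Hence $I\mapsto\bigcup_{J\Subset I}\mathcal A(J)$ is a functor on oriented open intervals and their embeddings; compare \cite[\S4]{BDH}. By Haag duality, diffeomorphisms compactly supported in $I$ are implemented in the algebra of $I$. So Theorem \ref{C} applies.

For $m=2$, evaluate this functor on the interval $\ell(D)$ of right-moving null geodesics of a diamond $D$. Cauchy morphisms induce diffeomorphisms of these intervals, and causally disjoint diamonds have disjoint intervals. The map $\rce[h]$ is induced by a diffeomorphism of $\ell(D)$ which fixes every geodesic missing $\supp h$. It is therefore compactly supported in $\ell(O)$, and Hypothesis \ref{hyp} holds.
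\end{ex}

\begin{ex}[Scalar fields and orbifolds]\label{ex3}
Let $(\mathcal S(D),\sigma)$ be the symplectic space of real Klein--Gordon solutions with compactly supported Cauchy data. Following Segal \cite{Seg}, let $\A(D)$ be the union of the von Neumann algebras of the Schr\"odinger representations of its finite-dimensional symplectic subspaces. Here $\rce[h]$ is induced by a symplectic map $T$ with $(T-1)\mathcal S(D)\subseteq\mathcal S(O)$ \cite[\S4]{BFV}. The transvections along $v\in\mathcal S(O)$ are implemented by the unitaries $\exp(is\phi(v)^2)\in\A(O)$. It remains to see that $T$ agrees with a product of such transvections on any finite-dimensional subspace.

This is a form of Witt's theorem. By induction, suppose that $T$ fixes a finite-dimensional subspace $F$ pointwise and that $Tf\neq f$. The space $\mathcal S_1=\mathcal S(O)\cap F^\perp$ contains $Tf-f$. Since $T$ fixes $\mathcal S_1^\perp=F+\mathcal S(O)^\perp$ pointwise, neither $f$ nor $Tf$ is orthogonal to $\mathcal S_1$. If $\sigma(f,Tf)\neq0$, one transvection along $Tf-f$ sends $f$ to $Tf$. Otherwise choose $w\in\mathcal S_1$ orthogonal to neither vector, and pass through $f+w$ with two transvections. All of these fix $F$.

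For $n$ fields the implementers $\exp(is\sum_a\phi_a(v)^2)$ are $O(n)$-invariant. So Hypothesis \ref{hyp} also holds for the $G$-invariant observables, for any $G\subseteq O(n)$.
\end{ex}

\begin{ex}[Topological theories]\label{ex4}
Suppose that $\A$ sends every morphism of diamonds to a quasi-isomorphism. Some diamond in $D$ is causally disjoint from $\supp h$, so $\rce[h]$ is the identity and Hypothesis \ref{hyp} holds with $u=1$. The hypothesis is also stable under tensor products of theories.
\end{ex}

\subsection{Derived extensions and descent}

AQFTs on an orthogonal category $\mathsf C$ are the algebras over an operad $\mathcal O_{\mathsf C}$ \cite{BSWop}. For a full subcategory $\mathsf C'$, the derived extension of a theory $\A$ on $\mathsf C'$ is the direct sum total complex of the bar construction
\[
[n]\longmapsto\mathcal O_{\mathsf C}\circ\mathcal O_{\mathsf C'}^{\circ n}\circ\A;
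\]
see \cite[\S2]{BSWho} and \cite{Fresse}. It is fully faithful on homotopy categories, and its essential image consists of the theories satisfying the $\mathsf C'$-local-to-global principle \cite[\S5.1]{Car}. In particular $\Lj\A$ satisfies this principle for $\Dia$, and hence for any larger full subcategory, such as that of the spacetimes diffeomorphic to $\R^m$.

Let $\U$ be an open cover of a spacetime $N$. A set is \emph{$\U$-small} if it lies in a member of $\U$. Take for $\mathsf C$ the poset of regions of $N$ and for $\mathsf C'$ that of $\U$-small diamonds, and denote the value of the bar construction on a region $V$ by $E_\U(V;\A)$. It involves only the $\U$-small diamonds contained in $V$, and it is functorial in $V$ and under refinement. For the trivial cover we write $E(V;\A)$.

On regions of $N$, the bar construction for $j$ equals that of the slice categories over $N$. These are equivalent, as orthogonal categories, to the posets of regions and of diamonds in $N$. Hence $E(V;\A)\simeq\Lj\A(V)$, naturally in $V$.

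\begin{defn}\label{descent}
A theory $\mathsf B$ on $\Loc$ satisfies \emph{descent} if $E_\U(N;\mathsf B)\to\mathsf B(N)$ is a quasi-isomorphism for every spacetime $N$ and every open cover $\U$ of $N$.
\end{defn}

\begin{lem}\label{reduce}
Let $\V$ refine $\U$ and let $V\subseteq V'$ be regions. If $E_\V(V;\HH)\to E_\U(V';\HH)$ is a quasi-isomorphism, then so is $E_\V(V;\A)\to E_\U(V';\A)$.
\end{lem}
\begin{proof}
Filter by the simplicial degree. The filtration is exhaustive and bounded below. By the K\"unneth formula, the first page of the spectral sequence is the bar construction of $\HH$. So the map is an isomorphism on the second page.
\end{proof}

\section{Cell resolutions}\label{s3}

Until the end of Section \ref{s5} we assume Hypothesis \ref{hyp} and write $E_\U(V)=E_\U(V;\HH)$. Our complexes are now complexes of graded vector spaces in non-negative homological degrees, with $\HH$ in degree $0$. The word \emph{degree} refers to the homological degree, and $\pi_i$ denotes homology. The internal grading is carried along and affects only Koszul signs.

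A map is \emph{$k$-connected} if its cone has $\pi_i=0$ for $i\leq k$. Every map is $(-1)$-connected. If $f$ is $k$-connected, then $g$ is $k$-connected if and only if $gf$ is. We shall prove the following statements by a joint induction on $k$.
\begin{itemize}
\item[$(\mathrm L_k)$] For every diamond $D$ and every open cover $\U$, the map $E_\U(D)\to\HH(D)$ is $k$-connected.
\item[$(\mathrm T_k)$] For every spacetime $N$, open cover $\U$ and Cauchy region $M\subseteq N$, the map $E_\U(M)\to E_\U(N)$ is $k$-connected.
\end{itemize}

\paragraph{Cell algebras.} Consider a set of \emph{cells} $x$, each with a degree $|x|\geq0$, an internal degree and a \emph{support} $O_x$, which is a diamond in $N$. Two cells are \emph{orthogonal} if their supports are causally disjoint. A \emph{clique} is a finite set of pairwise orthogonal cells.

For a set $S$ of cells, let $R[S]$ be the free graded algebra on $S$ modulo the graded commutators of orthogonal cells. It has a basis of words, taken up to interchanging adjacent orthogonal letters. For $S\subseteq S'$, splitting off the longest prefix or suffix in $S$ shows that $R[S']$ is a free graded left and right $R[S]$-module. Put $R(V)=R[\{x:O_x\subseteq V\}]$. This is the free AQFT on the cells.

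A \emph{cell algebra} is such an $R$ together with a differential satisfying $dx\in R(O_x)$, and natural maps of dg-algebras $\varepsilon\colon R(O)\to\HH(O)$ for diamonds $O$. A set $S$ of cells is \emph{closed} if $dx\in R[S]$ for all $x\in S$. By recursion on the degree we give each cell a positive integer \emph{weight}, in such a way that $d$ strictly lowers the total weight of words.

A cell algebra is a \emph{$\U$-resolution} if all supports are $\U$-small and $\varepsilon$ is a quasi-isomorphism on $\U$-small diamonds. Any cell algebra with $\U$-small supports can be enlarged to a $\U$-resolution. One first adds cells of degree $0$ to make $\varepsilon$ surjective on each small diamond $O$. Then, for $i=0,1,\dots$, one adds cells of degree $i+1$ and support $O$ to kill the kernel of $\varepsilon$ on $\pi_iR(O)$.

For a $\U$-resolution, both maps in
\[
R(V)\longleftarrow E_\U(V;R)\longrightarrow E_\U(V)
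\]
are quasi-isomorphisms. For the first one, filter by weight to reduce to a free algebra, whose bar construction has an extra degeneracy. These maps are natural in $V$ and under enlargements, and we use them to identify $E_\U(V)$ with $R(V)$.

\begin{lem}[Refinement]\label{refine}
Assume $(\mathrm L_k)$. If $\V$ refines $\U$, then $E_\V(V)\to E_\U(V)$ is $k$-connected for every region $V$.
\end{lem}
\begin{proof}
Let $R$ be a $\V$-resolution. By $(\mathrm L_k)$, the map $\varepsilon$ is $k$-connected on every diamond. So $R$ can be enlarged to a $\U$-resolution using only cells of degree greater than $k$.
\end{proof}

Write $S^c$ for the set of cells in $S$ that are orthogonal to every cell of $c$. If $S$ is closed, so is $S^c$.

\begin{lem}[Excision]\label{excision}
Let $Z\subseteq Z'$ and $Y$ be sets of cells with $Y\cap Z'=\emptyset$, such that $Z$, $Z'$ and $Z\cup Y$ are closed. Suppose that $R[Z^c]\to R[Z'^c]$ is $(k-\#c)$-connected for every clique $c\subseteq Y$, including the empty one. Then $R[Z\cup Y]\to R[Z'\cup Y]$ is $k$-connected.
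\end{lem}
\begin{proof}
Filtering by the total weight of the letters in $Y$, we may assume that $dy=0$ for all $y\in Y$. Passing to a filtered union, we may assume that $Y$ is finite. We argue by induction on $\#Y$, for all $k$ at once; the case $Y=\emptyset$ is the hypothesis.

Write $Y=Y_0\sqcup\{y\}$ and put
\[
\mathsf P=R[Z\cup Y_0],\qquad\mathsf Q=R[(Z\cup Y_0)^{\{y\}}].
\]
Define $\mathsf P'$ and $\mathsf Q'$ in the same way from $Z'$. By induction, $\mathsf P\to\mathsf P'$ is $k$-connected and $\mathsf Q\to\mathsf Q'$ is $(k-1)$-connected.

The algebra $R[Z\cup Y]$ is obtained from $\mathsf P$ by freely adjoining an element $y$ that commutes with $\mathsf Q$. Its summand with $n$ letters $y$ is therefore $\mathsf P\otimes_{\mathsf Q}\cdots\otimes_{\mathsf Q}\mathsf P$, with $n+1$ factors, shifted up by $n|y|$. The module $\mathsf P$ is graded-free over $\mathsf Q$ on either side and is bounded below, so this tensor product is computed by an iterated bar construction. The latter is filtered by tensor products over $\Bbbk$ of copies of $\mathsf P$ and of the suspension $\mathsf Q[1]$. Both $\mathsf P\to\mathsf P'$ and $\mathsf Q[1]\to\mathsf Q'[1]$ are $k$-connected, hence so are their tensor products.
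\end{proof}

The next lemma replaces strict commutation by homotopies. Its point is that a generator of bounded degree is carried by boundedly many supports. Let $X$ be a finite closed set of cells. For $c\subseteq X$, let $\bar c$ be the set of $x\in X$ whose support is contained in that of some cell of $c$. This set is closed.

\begin{lem}[Clique resolution]\label{clique}
There is a quasi-isomorphism of dg-algebras $p\colon F\to R[X]$ with the following properties.
\begin{itemize}
\item As a graded algebra, $F$ is free on generators $e_c$, one for each non-empty clique $c\subseteq X$, of degree $\#c-1+\sum_{x\in c}|x|$.
\item The element $de_c$ involves only generators $e_{c'}$ with $c'\subseteq\bar c$, and $p(e_c)\in R[\bar c]$.
\item We have $p(e_x)=x$ for every cell $x$ of degree $0$.
\end{itemize}
\end{lem}
\begin{proof}
First forget the differential of $R$. Algebras defined by sign-commutation relations between some pairs of generators are Koszul \cite{Fro}, and the dual coalgebra has the cliques as a basis. Its cobar construction gives a quasi-isomorphism $p_0\colon(F,d_0)\to(R[X],0)$. Here $d_0e_c$ is a signed sum of the products $e_ae_b$ with $c=a\sqcup b$, while $p_0e_x=x$ and $p_0e_c=0$ for $\#c>1$. For every $S\subseteq X$ it restricts to a quasi-isomorphism $F[S]\to R[S]$, where $F[S]$ is generated by the cliques in $S$.

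We now perturb $d_0$ and $p_0$ by terms of lower weight, as in the filtered models of \cite{HS}. Give $e_c$ the total weight of $c$. Suppose that $d$ and $p$ have been defined, with the stated properties, on the generators of weight less than $w$. Let $c$ have weight $w$. On words of weight less than $w$, the map
\[
p\colon F[\bar c]^{<w}\longrightarrow R[\bar c]^{<w}
\]
is a quasi-isomorphism, since its associated graded is $p_0$. Put $z=d_0e_c$ and $q=pz-dp_0e_c$. Then $dz$ and $q$ have weight less than $w$, and they satisfy $d(dz)=0$ and $dq=p(dz)$. Hence there are $a\in F[\bar c]^{<w}$ and $b\in R[\bar c]^{<w}$ with $da=dz$ and $q=pa+db$. Set
\[
de_c=z-a,\qquad pe_c=p_0e_c+b.
\]
Then $d^2e_c=0$ and $p\,de_c=d\,pe_c$. For a single cell of degree $0$ we take $a=b=0$. The resulting map $p$ is a quasi-isomorphism by the weight filtration.
\end{proof}

\section{The time-slice axiom for the extension}\label{s4}

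\begin{prop}\label{timeslice}
For $k\geq0$, the statements $(\mathrm L_k)$ and $(\mathrm T_{k-1})$ imply $(\mathrm T_k)$.
\end{prop}

Assume $(\mathrm L_k)$ and $(\mathrm T_{k-1})$, and fix $N$ and $\U$. Call an inclusion of regions \emph{good} if $E_\U$ sends it to a $k$-connected map. By Lemma \ref{refine}, it suffices to check this after refining $\U$. We begin with a small deformation of a Cauchy surface.

\begin{lem}\label{move}
Let $\theta\geq\theta'$ be temporal functions on $N$, and suppose that $\Sigma=\{\theta=0\}$ is a Cauchy surface. Suppose that $C=\supp(\theta-\theta')$ is a compact subset of a $\U$-small region $W$, and that $C\cap\Sigma$ lies in an open set $B\subseteq\Sigma\cap W$ diffeomorphic to $\R^{m-1}$. Then the inclusion of $P=\{\theta<0\}$ into $P'=\{\theta'<0\}$ is good.
\end{lem}
\begin{proof}
The compact set $\Lambda=C\cap\{\theta'\leq0\leq\theta\}$ contains $P'\setminus P$. Let $z$ be in the shadow of $q\in\Lambda$. Either $z=q$, or $\theta'(z)<\theta'(q)\leq0=\theta(z)$. In both cases $z\in C$. Hence $\Lambda$ lies in the $\U$-small diamond $L=\D(B)\cap W$.

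Let $\V$ consist of $L$ and of all $\U$-small open sets whose closure is compact and disjoint from $\Lambda$. This cover refines $\U$. Take a $\V$-resolution $R$. Let $Z$ and $Z'$ be the sets of cells supported in $L\cap P$ and $L\cap P'$. Let $Y$ be the set of cells supported in $P'$ but not in $L$. The support of $y\in Y$ has compact closure disjoint from $\Lambda$, so it lies in $P$. Therefore
\[
R(P)=R[Z\cup Y],\qquad R(P')=R[Z'\cup Y].
\]
We check the hypothesis of Lemma \ref{excision}.

The regions $L\cap P$ and $L\cap P'$ are Cauchy in $L$, so they are $\V$-small diamonds. By the time-slice axiom for $\HH$, the map $R[Z]\to R[Z']$ is a quasi-isomorphism.

Let $c\subseteq Y$ be a non-empty clique. Put $K=\bigcup_{y\in c}\overline{O_y}$ and $\Omega=N\setminus J(K)$. Then $\Omega$ is a region, and an open set is causally disjoint from the supports of $c$ exactly when it lies in $\Omega$. So $R[Z^c]\to R[Z'^c]$ is induced by the inclusion
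\begin{equation}\label{incl}
\Omega\cap L\cap P\subseteq\Omega\cap L\cap P'.
\end{equation}
We claim that \eqref{incl} is Cauchy. First, $J^-(K)$ misses $\Lambda$, because $\theta\leq0$ on $K$, $\theta\geq0$ on $\Lambda$ and $K\cap\Lambda=\emptyset$. Now take an inextendible causal curve of the larger region which has a point $q\notin P$. Extend it in $N$ and follow it to the past from $q$ until it reaches $\Sigma$. This compact segment lies in $P'\setminus P\subseteq\Lambda\subseteq L$. It misses $J^-(K)$, and it misses $J^+(K)$ because $q$ does. So it lies in the open set $\Omega\cap L\cap P'$, and the original curve continues beyond it into $P$. This proves the claim.

By $(\mathrm T_{k-1})$, the map $R[Z^c]\to R[Z'^c]$ is $(k-1)$-connected. Lemma \ref{excision} concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{timeslice}]
After refining, we may assume that the members of $\U$ are relatively compact. Fix a splitting \eqref{split}. We first show that $P_0=\{t<0\}\subseteq N$ is good.

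\emph{An exhaustion.} Call a smooth function $f\geq0$ \emph{admissible} if it is non-increasing along future causal curves and $\supp f\cap\{t\geq0\}$ is compact. Sums of admissible functions are admissible. For admissible $f$, the function $t-f$ is temporal and its zero set is a Cauchy surface. Put $P_f=\{t<f\}$.

These regions cover $N$. Indeed, let $q\in I^-(p)$, and let $\tau$ be the time function of a splitting of the spacetime $I^-(p)$. If $z$ is on the boundary of $I^-(p)$, then $\tau\to+\infty$ along any future timelike curve ending at $z$. The sets $I^+(w)$, for $w$ on such a curve, are neighbourhoods of $z$. So $\tau\to+\infty$ at $z$. Choose a smooth non-increasing $\chi\geq0$ which vanishes near $+\infty$ and has $\chi(\tau(q))>t(q)$. Then $\chi\circ\tau$, extended by zero, is admissible and $q\in P_{\chi\circ\tau}$.

Supports of cells are relatively compact, so $R(N)$ is the directed union of the $R(P_f)$. It is therefore enough to show that each inclusion $P_0\subseteq P_f$ is good.

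\emph{Small steps.} Fix $s\in[0,1]$ and put $\theta_0=t-sf$. Cover the compact set $\{\theta_0=0\}\cap\supp f$ by finitely many relatively compact coordinate cylinders. We choose each of them inside a $\U$-small region, with $\theta_0$ as first coordinate and with an open ball as cross-section. Choose functions $\rho_1,\dots,\rho_n\geq0$, compactly supported in these cylinders, whose sum is at most $1$ and equals $1$ near that compact set. Put
\[
\theta_i=\theta_0-\eta\,(\rho_1+\dots+\rho_i)f .
\]
Let $|\eta|$ be small, with $s+\eta\in[0,1]$. Each $\theta_i$ is a compactly supported and $C^1$-small perturbation of $\theta_0$. It is thus temporal, and its zero set is a Cauchy surface which meets each cylinder in a graph over the cross-section. So Lemma \ref{move} applies to $\theta_{i-1}$ and $\theta_i$, in the order given by the sign of $\eta$.

Moreover $\{\theta_n<0\}=P_{(s+\eta)f}$. Indeed, for $s'$ between $s$ and $s+\eta$, the function $t-s'f$ can vanish only where $f=0$ or $\sum\rho_i=1$. Hence the inclusion between $P_{sf}$ and $P_{(s+\eta)f}$ is good. By compactness of $[0,1]$, the inclusion $P_0\subseteq P_f$ is a finite composite of good inclusions.

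\emph{General Cauchy regions.} We have shown that the chronological past of a Cauchy surface is good in any spacetime. Suppose that the Cauchy region $M\subseteq N$ is a past set, and let $\Sigma$ be a Cauchy surface of $M$. Then $I^-(\Sigma)$ is good in both $M$ and $N$, so $M\subseteq N$ is good. The same argument with time reversed handles future sets. In general, $M$ is a past set in $I^+(M)$ by causal convexity, and $I^+(M)$ is a future set in $N$.
\end{proof}

\section{The local-to-global principle}\label{s5}

Fix a diamond $D=\R\times\R^{m-1}$, split as in \eqref{split}, with $\Sigma=\R^{m-1}$. By isotony we regard $\HH(O)$ as a subalgebra of $\HH(D)$ for every diamond $O\subseteq D$. For an open set $U\subseteq\Sigma$ diffeomorphic to $\R^{m-1}$, write $A(U)=\HH(\D(U))$. All units below have internal degree $0$.

A \emph{box} is a product of bounded open intervals. Its \emph{size} is the sum of its side lengths, and $Q^\delta$ is the box obtained by moving each face of $Q$ outwards by $\delta$.

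Small boxes have small developments. Indeed, $\D(Q)\subseteq\R\times Q$, because vertical lines are timelike. Given $z\in\Sigma$ and $\tau>0$, the shadows of all points near $(\tau,z)$ contain a fixed point other than $z$, and likewise near $(-\tau,z)$. So $\D(Q)\subseteq(-\tau,\tau)\times Q$ once $Q$ lies close enough to $z$. By compactness we obtain the following.
\begin{itemize}
\item[$(*)$] For every open cover $\U$ of $D$ and every compact $K\subseteq\Sigma$, there is $\lambda_0>0$ such that $\D(Q)$ is $\U$-small for every box $Q$ of size less than $\lambda_0$ that meets $K$.
\end{itemize}

\subsection{Moving observables}

The next lemma is the only place where the stress-energy tensor is used.

\begin{lem}\label{transport}
Let $\varphi$ be the time-one flow of a vector field $\xi$ compactly supported in a box $B$. Let $\gamma$ be a diffeomorphism of $\Sigma$ and let $\eta>0$. Given finitely many boxes $Q_i$ and elements $a_i\in A(\gamma Q_i)$, there is a unit $u\in A(B)$ with $ua_iu^{-1}\in A(\varphi\gamma Q_i^\eta)$ for all $i$.
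\end{lem}
\begin{proof}
Choose a smooth $\chi_\tau\geq0$ with support in $(-\tau,\tau)$ and integral $1$. Consider the metric
\[
g^\tau=-\beta\,dt^2+g_t\big(dx-\chi_\tau(t)\xi\,dt,\;dx-\chi_\tau(t)\xi\,dt\big).
\]
For small $\tau$, the perturbation $h=g^\tau-g$ is compactly supported in $\D(B)$. The function $t$ is temporal for $g^\tau$. While a $g^\tau$-causal curve stays in a fixed compact set, it satisfies
\[
|\dot x-\chi_\tau(t)\xi(x)|\leq v,
\]
with $v$ independent of $\tau$. Since $g^\tau=g$ outside a compact set, it follows that the levels of $t$ are Cauchy surfaces for $g^\tau$. By Gronwall's inequality, for small $\tau$,
\[
|x(2\tau)-\varphi(x(-2\tau))|\leq4\tau v\,e^{\mathrm{Lip}(\xi)},
\]
uniformly for initial points in a compact set.

Put $S_i^-=\{-2\tau\}\times\gamma Q_i^{\eta/3}$ and $S_i^+=\{2\tau\}\times\varphi\gamma Q_i^{2\eta/3}$. For small $\tau$, the estimate above and the finite speed of $g$-causal curves give
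\[
\D_g(\gamma Q_i)\subseteq\D_g(S_i^-),\qquad
\D_{g^\tau}(S_i^-)\subseteq\D_{g^\tau}(S_i^+),\qquad
\D_g(S_i^+)\subseteq\D_g(\varphi\gamma Q_i^\eta).
\]
Compute $\rce[h]$ with $D^\pm=\{\pm t>\tau\}$. The two developments of $S_i^\pm$ have the same intersection with $D^\pm$, and this intersection is Cauchy in both. Hence $\rce[h]$ maps $A(\gamma Q_i)$ into $A(\varphi\gamma Q_i^\eta)$. Now apply Hypothesis \ref{hyp} with $O=\D(B)$.
\end{proof}

\begin{lem}[Compression]\label{compress}
Let $K\subseteq\Sigma$ be a closed ball centred at $0$, and let $\lambda>0$. There are boxes $B_1,\dots,B_n,G$ of size less than $\lambda$, all meeting $K$, and diffeomorphisms $\mathrm{id}=\gamma_0,\gamma_1,\dots,\gamma_n$ of $\Sigma$ with the following properties.
\begin{enumerate}
\item[(a)] The map $\gamma_j\gamma_{j-1}^{-1}$ is supported in $B_j$. Moreover $\gamma_jK\subseteq K$ and $\gamma_nK\subseteq G$.
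\item[(b)] For every $\delta>0$ and finitely many boxes $Q_i$ and elements $a_i\in A(Q_i)$, there are units $u_j\in A(B_j)$ such that the products $w_j=u_j\cdots u_1$ satisfy $w_ja_iw_j^{-1}\in A(\gamma_jQ_i^\delta)$ for all $i$ and $j$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose finitely many smooth functions $\rho_l\geq0$ with positive sum on $K$, each compactly supported in a box of size less than $\lambda$ that meets $K$. The time-one flow of the radial field $-\rho_l(x)x$ does not increase $|x|$. The composite of these flows strictly decreases $|x|$ on $K\setminus\{0\}$. By compactness, some power of the composite maps $K$ into a prescribed small box $G$ around $0$. Let $\gamma_j$ be the partial composites of the resulting sequence of flows. This gives (a). For (b), apply Lemma \ref{transport} $n$ times with $\eta=\delta/n$.
\end{proof}

\subsection{Moving syzygies}

\begin{prop}\label{local}
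The statement $(\mathrm L_0)$ holds. For $k\geq0$, the statements $(\mathrm L_k)$ and $(\mathrm T_k)$ imply $(\mathrm L_{k+1})$.
\end{prop}
\begin{proof}
Fix an open cover $\U$ of $D$, and let $a\in\HH(D)$. By additivity, $a\in A(Q)$ for some box $Q$. Apply Lemma \ref{compress} with $K\supseteq Q^1$, $\delta=1$ and $\lambda=\lambda_0$ from $(*)$. We obtain $a=w_n^{-1}bw_n$ with $b\in A(G)$. So $a$ is a product of elements of $\U$-small diamonds. This proves $(\mathrm L_0)$.

Now assume $(\mathrm L_k)$ and $(\mathrm T_k)$. Since $\HH(D)$ is concentrated in degree $0$, it suffices to show that a class $\alpha\in\pi_kE_\U(D)$ with $\varepsilon(\alpha)=0$ vanishes. We shall conjugate $\alpha$ into a small diamond.

\emph{Step 1: a representative with very small cells.}
Apply Lemma \ref{refine} to a refinement by relatively compact sets. A cycle involves only finitely many cells, so $\alpha$ comes from $E_\U(\D(U))$ for some box $U$. Make the following choices, in this order:
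\begin{itemize}
\item a closed ball $K\supseteq U^1$ centred at $0$, and $\lambda_0$ as in $(*)$;
\item $\lambda=\lambda_0/(2k+3)$, and $B_j$, $G$, $\gamma_j$ as in Lemma \ref{compress};
\item $0<\delta\leq\min(1,\lambda)$ such that, for every box $Q\subseteq U$ of size less than $\delta$ and every $j$, the set $\gamma_jQ^\delta$ lies in a box of size less than $\lambda$.
\end{itemize}
Let $\V$ be the family of developments of the boxes $Q\subseteq U$ of size less than $\delta$, and let $T$ be its union. A point causally between two points of $T$ has its shadow inside the shadow of one of them. So $T$ is a region, and it is Cauchy in $\D(U)$. By $(\mathrm T_k)$ and Lemma \ref{refine}, the class $\alpha$ comes from $E_\V(T)$.

Enlarge a $\V$-resolution on $T$ to a $\U$-resolution $R$ on $D$. Then $\alpha$ is represented in $R[X]$, for some finite closed set $X$ of cells with $\V$-small supports. Let $p\colon F\to R[X]$ be as in Lemma \ref{clique}. Let $F'\subseteq F$ be the dg-subalgebra generated by the $e_c$ of degree at most $k$. Each of these has $\#c\leq k+1$. There is a cycle $z\in F'$ with $\alpha=[p(z)]$.

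For $x\in X$, let $Q_x$ be the smallest box containing the shadow of $O_x$. Let $Q_j(x)$ be the smallest box containing $\gamma_jQ_x^\delta$. It has size less than $\lambda$ and meets $K$, and $O_y\subseteq O_x$ implies $Q_j(y)\subseteq Q_j(x)$. By Lemma \ref{compress}(b), there are units $u_j\in A(B_j)$ such that, with $w_0=1$,
\[
a_j(x):=w_j\,\varepsilon(x)\,w_j^{-1}\in A(Q_j(x))
\]
for all cells $x\in X$ of degree $0$ and all $0\leq j\leq n$.

\emph{Step 2: acyclic carriers.}
Given finitely many boxes, repeatedly replace two that meet by the smallest box containing both. This never increases the total size. The result, which we call the \emph{hull}, is the smallest union of pairwise disjoint boxes containing the given ones. In particular the hull is monotone.

For a generator $e_c$ of $F'$, let $\Gamma_j(c)$ be the hull of the $Q_j(x)$ with $x\in c$. For $j\geq1$, let $\Delta_j(c)$ be the hull of $\Gamma_{j-1}(c)$, $\Gamma_j(c)$ and $B_j$. Both have total size less than $(2k+3)\lambda=\lambda_0$. If $c'\subseteq\bar c$, then $\Gamma_j(c')\subseteq\Gamma_j(c)$ and $\Delta_j(c')\subseteq\Delta_j(c)$.

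Let $\Gamma=G_1\sqcup\dots\sqcup G_r$ be one of these hulls. The diamonds $\D(G_i)$ are $\U$-small and pairwise causally disjoint. Hence the algebras $R(\D(G_i))$ generate a subalgebra
\[
R\langle\Gamma\rangle=\bigotimes_iR(\D(G_i))\subseteq R(D),
\]
and
\begin{equation}\label{acyclic}
\pi_0R\langle\Gamma\rangle=\bigotimes_iA(G_i),\qquad\pi_lR\langle\Gamma\rangle=0\quad\text{for }l>0.
\end{equation}

\emph{Step 3: lifting the conjugations.}
We construct maps of dg-algebras $\psi_j\colon F'\to R(D)$ such that $\psi_j(e_c)\in R\langle\Gamma_j(c)\rangle$, and such that $\psi_j(e_x)$ represents $a_j(x)$ when $|x|=0$. For $j=0$ take $\psi_0=p$. For $j>0$, choose representatives in degree $0$ and proceed by induction on the degree of $e_c$. We must show that the cycle $\psi_j(de_c)$ is a boundary in $R\langle\Gamma_j(c)\rangle$. If $|e_c|\geq2$, this follows from \eqref{acyclic}.

Let $|e_c|=1$. Send each $x\in\bar c$ of degree $0$ to $a_j(x)$, placed in the tensor factor of \eqref{acyclic} whose box contains $Q_j(x)$. This defines an algebra map
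\[
\pi_0R[\bar c]\longrightarrow\pi_0R\langle\Gamma_j(c)\rangle .
\]
Indeed, cells in different boxes go to different tensor factors, so their images commute. On the cells in one box $G_i$, the map is $w_j\varepsilon(-)w_j^{-1}$ with values in the subalgebra $A(G_i)\subseteq\HH(D)$. It therefore kills the commutators of orthogonal cells. It also kills each $dy$ with $|y|=1$, since all the cells occurring in $dy$ belong to the box of $y$. The class of $\psi_j(de_c)$ is the image under this map of $[p(de_c)]=[d\,p(e_c)]=0$, as required.

\emph{Step 4: comparing consecutive lifts.}
Choose $\tilde u\in R(\D(B_j))$ of degree $0$ representing $u_j$, and put
\[
\Theta(a)=\tilde u\,\psi_{j-1}(a)-\psi_j(a)\,\tilde u .
\]
This is a chain map $F'\to R(D)$, and $\Theta(ab)=\Theta(a)\psi_{j-1}(b)+\psi_j(a)\Theta(b)$. We construct a map $s$ of degree $1$ with
\[
s(ab)=s(a)\psi_{j-1}(b)\pm\psi_j(a)s(b),\qquad s(e_c)\in R\langle\Delta_j(c)\rangle,\qquad ds+sd=\Theta,
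\]
where $\pm$ is the Koszul sign of $a$. It suffices to define $s$, and to check the last equation, on generators. By induction on the degree, $\Theta(e_c)-s(de_c)$ is a cycle in $R\langle\Delta_j(c)\rangle$, and we must show that it is a boundary. In positive degrees this follows from \eqref{acyclic}.

In degree $0$ we have $c=\{x\}$, and the class in question is
\[
u_j\,a_{j-1}(x)-a_j(x)\,u_j\in\pi_0R\langle\Delta_j(c)\rangle .
\]
Its image in $\HH(D)$ vanishes. If $\Delta_j(c)$ is a single box, then the class vanishes by isotony. Otherwise, note that by Lemma \ref{compress}(a) the boxes $Q_{j-1}(x)$ and $Q_j(x)$ either meet each other or both meet $B_j$. So $\Delta_j(c)$ consists of two boxes, one containing $Q_{j-1}(x)\cup Q_j(x)$ and the other containing $B_j$. By causality $u_j$ commutes with $a_{j-1}(x)$ in $\HH(D)$, so $a_j(x)=a_{j-1}(x)$. The class vanishes in this case too.

\emph{Step 5: conclusion.}
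By Step 4, the equation
\[
[\tilde u]\,[\psi_{j-1}z]=[\psi_jz]\,[\tilde u]
\]
holds in the algebra $\pi_*R(D)$. The class $[\tilde u]$ is invertible, because it is the image of the unit $u_j$ of $A(B_j)=\pi_0R(\D(B_j))$. So $\alpha=[\psi_0z]$ is conjugate to $[\psi_nz]$.

Every $Q_n(x)$ lies in $G$, so $\psi_nz$ is a cycle in $R(\D(G))\simeq A(G)$. If $k>0$, it is a boundary. If $k=0$, its image in $\HH(D)$ is conjugate to $\varepsilon(\alpha)=0$, so it is a boundary by isotony. In both cases $\alpha=0$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{A}]
The statement $(\mathrm T_{-1})$ is trivial and $(\mathrm L_0)$ holds. Applying Propositions \ref{timeslice} and \ref{local} alternately, we obtain $(\mathrm L_k)$ and $(\mathrm T_k)$ for all $k$. Together with Lemma \ref{refine}, this shows that
\[
E(M;\HH)\to E(N;\HH)\qquad\text{and}\qquad E_\U(N;\HH)\to E(N;\HH)
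\]
are quasi-isomorphisms for every Cauchy region $M\subseteq N$ and every open cover $\U$. By Lemma \ref{reduce}, the same is true with $\A$ in place of $\HH$.

We have $E(-;\A)\simeq\Lj\A$, and $\Lj\A$ restricts to $\A$ on diamonds up to equivalence. So these two quasi-isomorphisms are the homotopy time-slice axiom and descent for $\Lj\A$. The last assertion follows because $\Lj$ is fully faithful on homotopy categories and its essential image consists of the theories satisfying the local-to-global principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Read ``open set'' for ``region'', ``disc'' for ``diamond'' and ``disjoint'' for ``causally disjoint''. Lemma \ref{reduce} and Section \ref{s3} are unchanged. In Section \ref{s5}, take $D=\Sigma=\R^n$ and $\D(U)=U$, so that every set is its own shadow. Lemma \ref{transport} now follows directly from the hypothesis. In Step 1 of Proposition \ref{local} we have $T=U$, so $(\mathrm T_k)$ is not needed. Hence $(\mathrm L_k)$ holds for all $k$, and Lemmas \ref{refine} and \ref{reduce} give descent.
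\end{proof}

\section{A counterexample}\label{s6}

\begin{proof}[Proof of Theorem \ref{B}]
For a spacetime $M$, let $\mathcal P(M)$ be the set of all families of inextendible null geodesics of $M$ whose members meet a common compact set. Extending geodesics makes $\mathcal P$ a functor on $\Loc$. Its maps are injective, by causal convexity. They are bijective for Cauchy morphisms, because the shadow of a compact set is compact.

Let $\mathsf B(M)$ be the commutative polynomial algebra on the set $\mathcal P(M)$. Let $\A$ be the restriction of $\mathsf B$, either to $\Dia$ or to the spacetimes diffeomorphic to $\R^m$. In both cases $\A$ is an isotonic AQFT obeying the strict time-slice axiom, and it is defined only on spacetimes with non-compact Cauchy surfaces. It is additive, because every compact subset of a diamond lies in a relatively compact subdiamond.

Consider the Einstein cylinder $N=\R\times S^{m-1}$ and the Cauchy region $M=\{|t|<1/2\}$. In the sphere $t=\pi/2$, let $C$ be the complement of an open cap of radius $1/2$. Let $\kappa\in\mathcal P(N)$ be the family of all null geodesics that meet $C$. It comes from a diamond of $N$, namely the development of that sphere with the centre of the cap removed.

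We claim that $\kappa$ does not come from any region $O\subseteq M$ with a non-compact Cauchy surface $S$. Since $\overline M$ is compact, there is a point $q\in\overline S\setminus S$. The set $S$ is achronal in $N$, so it misses $I(q)$. A timelike curve through $q$ and a point of $O$ would meet $S$ in $I(q)\cup\{q\}$, which is impossible. So $O$ misses $I(q)$ and, being open, it misses $J(q)$. Now take two null geodesics through $q$ with opposite spatial directions. They reach the sphere $t=\pi/2$ at points whose distance is at least $\pi-1>1$. At least one of these points lies outside the cap. The corresponding geodesic belongs to $\kappa$ and misses $O$, which proves the claim.

For every region $V$, the algebra $H^0\Lj\A(V)=j_\sharp\A(V)$ is generated by the algebras $\A(O)$ with $O\subseteq V$. Consider the natural maps $j_\sharp\A(V)\to\mathsf B(N)$. The variable $\kappa$ lies in the image for $V=N$, but not for $V=M$. So $j_\sharp\A(M)\to j_\sharp\A(N)$ is not surjective, and $\Lj\A$ violates the homotopy time-slice axiom. Any extension of $\A$ which satisfies the local-to-global principle is equivalent to $\Lj\A$, and the theorem follows.
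\end{proof}

\begin{rem}
This example is conformally invariant, and the failure occurs inside a single spacetime. So the Quillen equivalences at the end of \cite[\S5.2]{Car}, for a fixed spacetime and for conformal theories, cannot be read as saying that every theory on diamonds with the time-slice axiom extends to one obeying both axioms. We have not used the mixed model structures of that subsection.
\end{rem}

\end{document}
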